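\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assume}{Assumption}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbf A}
\newcommand{\D}{\mathbf D}
\newcommand{\I}{\mathbf I}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bg}{\mathbf g}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bsig}{\bm\sigma}
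\newcommand{\beps}{\bm\epsilon}
\newcommand{\bnu}{\bm\nu}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Diag}{Diag}

\title[Berry--Esseen bound for random field Ising models]{A short proof of the Berry--Esseen bound for random field Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee, Deb and Mukherjee proved a Berry--Esseen bound for linear statistics of a high-temperature quadratic interaction model, centered at the Mean-Field optimizer. We give a short proof of their theorem, with the same hypotheses and the same error terms. It uses a covariance identity for a single spin, one linear system, and the classical bounds on the solution of Stein's equation. No concentration inequality is needed. The proof covers directions that are not approximate eigenvectors of the coupling matrix, and a brief additional argument replaces the $\ell_4$ operator norm in the hypothesis by the spectral norm.
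\end{abstract}

\maketitle

\section{Introduction}

Fix a real symmetric $n\times n$ matrix $\A=(A_{ij})$ with zero diagonal, a field $\bc\in\R^n$, and probability measures $\mu_1,\dots,\mu_n$ on $[-1,1]$ whose supports contain $\pm1$. We consider a spin vector $\bsig\in[-1,1]^n$ with law $\PP$ given by
\begin{equation}\label{eq:model}
\frac{d\PP}{d\prod_{i=1}^n\mu_i}(\bsig)\propto\exp\Big(\frac12\bsig^\top\A\bsig+\bc^\top\bsig\Big),
\end{equation}
and we ask how close $\bq^\top\bsig$ is to a Gaussian, for a fixed unit vector $\bq\in\R^n$.

The basic example is the random field Ising model, where the spins are $\pm1$, the matrix $\A$ is a scaled adjacency matrix, and $\bc$ is a realization of i.i.d.\ variables. Posteriors in Bayesian linear regression are another \cite{LDM2}. For a constant field and approximately regular graphs, the magnetization was studied by Deb and Mukherjee \cite{DM}. Lee, Deb and Mukherjee \cite{LDM} then obtained a finite-sample Berry--Esseen bound for the general model \eqref{eq:model}. That bound is the subject of this paper.

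\subsection{Main contributions}

\begin{itemize}
\item[(a)] We prove the main theorem of \cite{LDM}, restated below as Theorem~\ref{thm:main}, at full strength. Sections~\ref{sec:proof} and~\ref{sec:lemmas} contain the whole proof. The only result quoted there is the textbook estimate \eqref{eq:stein} for Stein's equation.
\item[(b)] The proof passes through a bound for arbitrary $\bq$ (Theorem~\ref{thm:general}). A supplement, which plays no role in (a), gives sub-Gaussian tails and weakens the temperature assumption (Theorem~\ref{thm:extra}).
\end{itemize}

\subsection{Notation}

We write $\|\cdot\|_p$ for the $\ell_p$ norm of a vector and for the $\ell_p\to\ell_p$ norm of a matrix, and we omit the subscript when $p=2$. For functions, $\|\cdot\|_\infty$ is the supremum norm. Put
\[
\alpha_n:=\max_{i}\sum_{j}A_{ij}^2,\qquad d_{KS}(X,Y):=\sup_{z\in\R}|P(X\le z)-P(Y\le z)|.
\]
The relation $a\lesssim b$ means $a\le Cb$, where $C$ depends only on the constants $\rho$ and $\kappa$ introduced below.

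\begin{defi}[Tilts]
The tilt of $\mu_i$ by $\theta\in\R$ is the probability measure $e^{\theta z-\psi_i(\theta)}\mu_i(dz)$, where $\psi_i(\theta):=\log\int e^{\theta z}\mu_i(dz)$. Its mean, variance and third central moment are $\psi_i'(\theta)$, $\psi_i''(\theta)$ and $\psi_i'''(\theta)$. As it lives on $[-1,1]$,
\begin{equation}\label{eq:psi}
0<\psi_i''\le1,\qquad|\psi_i'''|\le2.
\end{equation}
For $\bz\in\R^n$ we set $\Psi'(\bz):=(\psi_i'(z_i))_{i\le n}$. The Legendre transform of $\psi_i$ is denoted by $I_i$.
\end{defi}

\section{Limit theory for quadratic interaction models}

\subsection{Assumptions and Mean-Field approximation}

\begin{assume}[High temperature]
Let $\rho\in(0,1)$. Following \cite{LDM}, we name two conditions:
\[
\text{(WHT)}\quad\|\A\|\le\rho,\qquad\qquad\text{(MHT)}\quad\|\A\|_4\le\rho.
\]
Testing $\|\A\|_4$ on eigenvectors shows that MHT implies WHT.
\end{assume}

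Under WHT, \eqref{eq:psi} makes $\bz\mapsto\Psi'(\A\bz+\bc)$ a contraction of $\R^n$. Let $\bu$ be its fixed point, so that
\begin{equation}\label{eq:fixed}
\bu=\Psi'(\bs+\bc),\qquad\bs:=\A\bu.
\end{equation}
This is the Mean-Field optimizer of \cite{LDM}, namely the unique maximizer on $[-1,1]^n$ of
\[
F(\bz):=\tfrac12\bz^\top\A\bz+\bc^\top\bz-\sum_iI_i(z_i).
\]
Indeed, $I_i'$ is the inverse function of $\psi_i'$. Hence $I_i''\ge1$, so $F$ is strictly concave, and \eqref{eq:fixed} says that $\nabla F(\bu)=0$. The centered statistic is
\[
T:=\bq^\top(\bsig-\bu).
\]

\subsection{Central limit theorems}

Set $\upsilon_n:=\sum_iq_i^2\psi_i''(c_i)$ and $\bnu:=\A\Psi'(\bc)$, and define
\[
R_{1n}:=\sum_i\Big(\sum_jA_{ij}q_j(\psi_j''(c_j)-\upsilon_n)\Big)^2,\qquad R_{2n}:=\sum_i\nu_i^2,\qquad R_{3n}:=\sum_i\nu_i^4.
\]

\begin{thm}[{\cite[Theorem 2.4]{LDM}}]\label{thm:main}
Assume MHT and $\upsilon_n\ge\kappa>0$. Take any $\lambda_n\in[-\rho,\rho]$, put $\beps:=\A\bq-\lambda_n\bq$, and let $W_n\sim N\big(0,\upsilon_n/(1-\lambda_n\upsilon_n)\big)$. Then
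\[
d_{KS}(T,W_n)\lesssim\sqrt{R_{1n}}+\sqrt{\alpha_nR_{2n}}+\sqrt{R_{3n}}+\sqrt n\,\alpha_n+\|\bq\|_\infty+\|\beps\|.
\]
\end{thm}

Four of these six terms arise only from approximating the variance. To separate them from the rest, define
\[
d_i:=\psi_i''(s_i+c_i),\qquad\D:=\Diag(d_1,\dots,d_n),\qquad\tau_n:=\bq^\top\D(\I-\A\D)^{-1}\bq.
\]
The inverse exists because $\|\A\D\|\le\rho$.

\begin{thm}\label{thm:general}
Assume MHT, and let $W\sim N(0,\tau)$ with $\tau\ge\kappa>0$. For every unit vector $\bq$,
\[
d_{KS}(T,W)\lesssim\|\bq\|_\infty+\sqrt n\,\alpha_n+|\tau-\tau_n|.
\]
\end{thm}

\subsection{Concentration and the spectral condition}\label{sec:extra}

\begin{thm}\label{thm:extra}
\textup{(a)} Under MHT there is $C=C(\rho)$ such that, for all $t>0$,
\[
\PP\big(|T|\ge C\sqrt n\,\alpha_n+t\big)\le2e^{-(1-\rho)t^2/2}.
\]
\textup{(b)} Theorems~\ref{thm:main} and~\ref{thm:general} remain true when MHT is replaced by WHT.
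\end{thm}

Part (a) implies both the second moment bound and the tail bound of \cite[Theorem 2.3]{LDM}. The latter is proved there under the stronger condition $\|\A\|_\infty\le\rho$.

\subsection{Proof overview and earlier work}

Let $b_i$ be the conditional mean of $\sigma_i$ given the other spins. The proof in \cite{LDM} has four stages.
\begin{enumerate}
\item A tail bound and a separate second moment bound are proved for conditionally centered sums, the first through Chatterjee's concentration theorem \cite{Cha}.
\item The tail bound gives moment bounds for the local fields.
\item An infinite recursion and a union bound give concentration of linear statistics around $\bu$.
\item The exchangeable pair theorem of Shao and Zhang \cite{SZ} is applied, and the first three stages are used to bound its error terms.
\end{enumerate}

Our proof rests on two observations. First, with $\bw:=(\I-\A\D)^{-1}\bq$, the statistic $T$ equals $\bw^\top(\bsig-\bb)$ up to a remainder that is quadratic in the fluctuations of the local fields. If Stein's method is run with the weights $\bw$ instead of $\bq$, no linear error terms appear, and stage (3) is not needed. Second, integrating out one spin at a time (Lemma~\ref{lem:cov}) produces its conditional variance, which depends only on the local field. So no sum of squared spins has to be concentrated. The same identity with the test function $t^3$ bounds the local fields directly, which replaces stages (1) and (2).

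Several ingredients are borrowed. From \cite{LDM} we take the Taylor expansion of $\bb$ around $\bu$ and the use of MHT as an $\ell_4$ contraction. The vector $\bw$ is the sum of the iterates in their stage (3). Lemma~\ref{lem:cov} is a conditional form of the zero bias identity of Goldstein and Reinert \cite{GR}, and deriving moment bounds from such an identity is in the spirit of \cite{Cha}. Changing the weights is an instance of a known device in Stein's method, that of inverting the regression operator of a Markov chain; see \cite{RR,CR,Zhang}, and Garoni and Perez \cite{GP} for the lattice Ising model. Smoothing an indicator and absorbing the resulting multiple of $d_{KS}$ is also classical; see \cite{Bol,RiRo}.

\subsection{Discussion}

We know of no proof of Theorem~\ref{thm:main} besides the original one. Among later results, Fang, Xie and Zhao \cite{FXZ} give a Wasserstein bound for projections of binary spins under a Poincar\'e inequality, using the exact mean and variance. Bhowal, Chatterjee and Mukherjee \cite{BCM} obtain Gaussian limits with a resolvent covariance, analogous to $\tau_n$, for zero-field Ising models on graphon random graphs. Neither result contains Theorem~\ref{thm:main}. Theorems~\ref{thm:general} and~\ref{thm:extra}(b) answer two questions raised in the discussion section of \cite{LDM}, on directions that are not eigenvectors and on replacing MHT by WHT.

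\medskip
\noindent\textbf{Organization of proofs.} Section~\ref{sec:proof} derives Theorems~\ref{thm:general} and~\ref{thm:main} from two lemmas, which are proved in Section~\ref{sec:lemmas}. Section~\ref{sec:supp} treats Theorem~\ref{thm:extra}.

\section{Proof of main results}\label{sec:proof}

Write
\[
K:=(1-\rho)^{-1},\qquad\delta:=\|\bq\|_\infty\le1,\qquad\bx:=\A(\bsig-\bu).
\]
Since $A_{ii}=0$, the law of $\sigma_i$ given the other spins is the tilt of $\mu_i$ by $s_i+c_i+x_i$. Its mean and variance are
\[
b_i:=\psi_i'(s_i+c_i+x_i),\qquad V_i:=\psi_i''(s_i+c_i+x_i)\in(0,1].
\]
Put $\br:=\bb-\bu-\D\bx$. By \eqref{eq:psi}, \eqref{eq:fixed} and Taylor's theorem,
\begin{equation}\label{eq:taylor}
|b_i-u_i|\le|x_i|,\qquad|r_i|\le x_i^2,\qquad|V_i-d_i|\le2|x_i|.
\end{equation}
The definition of $\br$ can be rewritten as
\begin{equation}\label{eq:linear}
(\I-\D\A)(\bsig-\bu)=(\bsig-\bb)+\br.
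\end{equation}

\begin{lemma}\label{lem:cov}
Let $\ba,\bw\in\R^n$ be deterministic, let $L:=\ba^\top(\bsig-\bu)$, and let $f\in C^1(\R)$. There are random variables $\xi_i$ with $|\xi_i-L|\le2\|\ba\|_\infty$ such that
\[
\EE\big[\bw^\top(\bsig-\bb)\,f(L)\big]=\sum_iw_ia_i\,\EE\big[V_if'(\xi_i)\big].
\]
\end{lemma}

\begin{lemma}\label{lem:four}
Under MHT, $\EE\|\bx\|_4^4\lesssim n\alpha_n^2$.
\end{lemma}

We also use the following standard fact (\cite[Lemma 2.4]{CGS}, rescaled). If $W\sim N(0,\tau)$ and $h:\R\to[0,1]$ is continuous, then there is $f\in C^1(\R)$ with
\begin{equation}\label{eq:stein}
\tau f'(t)-tf(t)=h(t)-\EE h(W),\qquad\|f\|_\infty\le\sqrt{\pi/(2\tau)},\qquad\|f'\|_\infty\le2/\tau.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\bw:=(\I-\A\D)^{-1}\bq$ and $\cE:=\sum_i|w_i|\,\EE x_i^2$. Then
\[
\|\bw\|\le K,\qquad\sum_i|w_iq_i|\le K,\qquad\tau_n=\sum_iw_iq_id_i.
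\]

\emph{Step 1: An approximate Stein identity.}
Multiplying \eqref{eq:linear} by $\bw^\top$ gives $T=\bw^\top(\bsig-\bb)+\bw^\top\br$, and $\EE|\bw^\top\br|\le\cE$ by \eqref{eq:taylor}. Let $f\in C^1(\R)$ have $f$ and $f'$ bounded. Lemma~\ref{lem:cov} with $\ba=\bq$ yields
\begin{equation}\label{eq:ibp}
\Big|\EE[Tf(T)]-\sum_iw_iq_i\,\EE[V_if'(\xi_i)]\Big|\le\|f\|_\infty\,\cE,\qquad|\xi_i-T|\le2\delta.
\end{equation}
The choice $f=\tanh$, together with $|t|\le1+t\tanh t$, shows that
\begin{equation}\label{eq:mean}
\EE|T|\le1+K+\cE.
\end{equation}
For general $f$, we replace $f'(\xi_i)$ by $f'(T)$ in \eqref{eq:ibp}, and then $V_i$ by $d_i$. The first replacement costs at most $K\,\EE\omega$, where
\[
\omega:=\sup_{|t|\le2\delta}|f'(T+t)-f'(T)|.
\]
By \eqref{eq:taylor}, the second costs at most $\|f'\|_\infty$ times
\[
2\sum_i|w_iq_i|\,\EE|x_i|\le\sum_i|w_i|(q_i^2+\EE x_i^2)\le K\delta+\cE.
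\]
What remains of the sum is $\tau_n\EE f'(T)$. Therefore
\begin{equation}\label{eq:approx}
\big|\EE[\tau f'(T)-Tf(T)]\big|\le\|f\|_\infty\,\cE+\|f'\|_\infty\big(K\delta+\cE+|\tau-\tau_n|\big)+K\,\EE\omega.
\end{equation}

\emph{Step 2: Smoothing.}
Let $\Delta:=d_{KS}(T,W)$ and $\eta\ge\delta$. For $z\in\R$, let $h_z$ be the continuous function that equals $1$ on $(-\infty,z]$, equals $0$ on $[z+\eta,\infty)$, and is linear in between. Let $f$ be given by \eqref{eq:stein} with $h=h_z$. Since $\tau f'(t)=tf(t)+h_z(t)-\EE h_z(W)$,
\[
\tau\omega\le2\delta\big(\|f\|_\infty+|T|\,\|f'\|_\infty\big)+\frac{2\delta}{\eta}\,\mathbf 1\{z-2\delta\le T\le z+\eta+2\delta\}.
\]
The event on the right has probability at most $2\Delta+5\eta/\sqrt{2\pi\tau}$. With \eqref{eq:mean}, this gives $\EE\omega\lesssim\delta+\cE+\delta\Delta/\eta$. Now $h_{z-\eta}\le\mathbf 1_{(-\infty,z]}\le h_z$, so \eqref{eq:stein} and \eqref{eq:approx} imply
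\[
\Delta\le\frac{\eta}{\sqrt{2\pi\tau}}+\sup_z|\EE h_z(T)-\EE h_z(W)|\le C\Big(\eta+\cE+|\tau-\tau_n|+\frac\delta\eta\,\Delta\Big),
\]
where $C\ge1$ depends only on $\rho$ and $\kappa$. Choosing $\eta=2C\delta$ absorbs the last term, and leaves
\begin{equation}\label{eq:core}
\Delta\lesssim\delta+\cE+|\tau-\tau_n|.
\end{equation}
Finally, the Cauchy--Schwarz inequality and Lemma~\ref{lem:four} give $\cE\le K(\EE\|\bx\|_4^4)^{1/2}\lesssim\sqrt n\,\alpha_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau:=\upsilon_n/(1-\lambda_n\upsilon_n)$. As $\kappa\le\upsilon_n\le1$, we have $1-\lambda_n\upsilon_n\in[1-\rho,2]$ and $\tau\ge\kappa/2$. By Theorem~\ref{thm:general}, it is enough to bound $|\tau_n-\tau|$. From $\bq=\bw-\A\D\bw$ we get $\bq^\top\D\bq=\tau_n-\bw^\top\D\A\D\bq$, and so
\begin{equation}\label{eq:var}
(1-\lambda_n\upsilon_n)(\tau_n-\tau)=(\bq^\top\D\bq-\upsilon_n)+\bw^\top\D(\A\D\bq-\lambda_n\upsilon_n\bq).
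\end{equation}
Every row and column of $\A$ has norm at most $\sqrt{\alpha_n}$. Since $\bs-\bnu=\A(\bu-\Psi'(\bc))$ and $|u_i-\psi_i'(c_i)|\le|s_i|$, it follows that
\begin{equation}\label{eq:s}
\|\bs\|\le K\|\bnu\|=K\sqrt{R_{2n}},\qquad|s_i|\le|\nu_i|+\sqrt{\alpha_n}\,\|\bs\|.
\end{equation}
Also $|d_i-\psi_i''(c_i)|\le2|s_i|$. Hence the first term in \eqref{eq:var} satisfies
\[
|\bq^\top\D\bq-\upsilon_n|\le2\sum_iq_i^2|s_i|\le\sum_i|q_i|(q_i^2+\nu_i^2)+2\sqrt{\alpha_n}\,\|\bs\|\le\delta+\sqrt{R_{3n}}+2\sqrt{\alpha_n}\,\|\bs\|.
\]
For the second term, let $\D_0:=\Diag(\psi_i''(c_i))_{i\le n}$ and $\bg:=\A(\D_0-\upsilon_n\I)\bq$, so that $\|\bg\|^2=R_{1n}$. Then
\[
\A\D\bq-\lambda_n\upsilon_n\bq=\A(\D-\D_0)\bq+\bg+\upsilon_n\beps,
\]
and $\|\A(\D-\D_0)\bq\|\le2\sqrt{\alpha_n}\sum_i|q_is_i|\le2\sqrt{\alpha_n}\,\|\bs\|$. As $\|\D\bw\|\le K$, we conclude from \eqref{eq:var} and \eqref{eq:s} that
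\[
|\tau_n-\tau|\lesssim\sqrt{R_{1n}}+\sqrt{\alpha_nR_{2n}}+\sqrt{R_{3n}}+\delta+\|\beps\|.\qedhere
\]
\end{proof}

\section{Proof of main lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Fix $i$, and let $\EE_i$ denote expectation given $(\sigma_j)_{j\ne i}$. Under this conditioning $L=\ell+a_i\sigma_i$ with $\ell$ constant, so $L$ lies in $J:=[\ell-|a_i|,\ell+|a_i|]$. Let $\sigma_i'$ be a conditionally independent copy of $\sigma_i$, and put $L':=\ell+a_i\sigma_i'$. Then
\begin{align*}
\EE_i[(\sigma_i-b_i)f(L)]&=\frac12\,\EE_i\big[(\sigma_i-\sigma_i')(f(L)-f(L'))\big]\\
&=\frac{a_i}2\,\EE_i\Big[(\sigma_i-\sigma_i')^2\int_0^1f'(tL+(1-t)L')\,dt\Big].
\end{align*}
Since $\frac12\EE_i(\sigma_i-\sigma_i')^2=V_i$, this is $a_iV_i$ times a weighted average of $f'$ over $J$. By the intermediate value theorem, the average equals $f'(\xi_i)$ for some $\xi_i\in J$; for measurability, take the smallest such point. Multiply by $w_i$, take expectations, and sum over $i$.
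\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
Let $S:=\EE\|\bx\|_4^4$, which is finite, and write $\bx=\A(\bsig-\bb)+\A(\bb-\bu)$. By MHT and \eqref{eq:taylor}, $\|\A(\bb-\bu)\|_4\le\rho\|\bx\|_4$. Pairing with $(x_j^3)_{j\le n}$ and using H\"older's inequality, we obtain
\[
(1-\rho)S\le\sum_j\EE\big[(\A(\bsig-\bb))_j\,x_j^3\big].
\]
Apply Lemma~\ref{lem:cov} with $f(t)=t^3$, taking both $\ba$ and $\bw$ to be the $j$th row of $\A$. It bounds the $j$th summand by
\[
3\alpha_n\EE\big(|x_j|+2\sqrt{\alpha_n}\big)^2\le6\alpha_n\EE x_j^2+24\alpha_n^2.
\]
Since $\sum_j\EE x_j^2\le\sqrt{nS}$, we get $(1-\rho)S\le6\alpha_n\sqrt{nS}+24n\alpha_n^2$. Hence $S\lesssim n\alpha_n^2$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Proof of results in Section~\ref{sec:extra}}\label{sec:supp}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
Assume WHT. We let the field vary, writing $\EE_\bc$ and $\bu(\bc)$, and define the finite quantities
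\[
\beta:=\sup_{\bc\in\R^n}\|\EE_\bc\bsig-\bu(\bc)\|,\qquad M:=\sup_{\bc\in\R^n}\Big(\sum_i(\EE_\bc x_i^2)^2\Big)^{1/2}.
\]
Taking expectations in \eqref{eq:linear}, where $\EE(\bsig-\bb)=0$, gives $\beta\le KM$. By \eqref{eq:fixed}, the map $\bc\mapsto\bu(\bc)$ is $K$-Lipschitz. Exponential tilting only shifts the field, so for $\theta\ge0$,
\[
\frac{d}{d\theta}\log\EE_\bc e^{\theta T}=\bq^\top\big(\EE_{\bc+\theta\bq}\bsig-\bu(\bc)\big)\le\beta+K\theta.
\]
Integrate, and apply Chernoff's bound to $\pm\bq$. For every field and every unit vector $\bq$, this gives
\begin{equation}\label{eq:tail}
\PP(|T|\ge\beta+t)\le2e^{-t^2/(2K)},\qquad t>0.
\end{equation}

(a) The constant in Lemma~\ref{lem:four} does not depend on $\bc$. So $\beta\le KM\lesssim\sqrt n\,\alpha_n$ under MHT.

(b) Section~\ref{sec:proof} used more than WHT only to bound $\cE$ in \eqref{eq:core}, and $\cE\le KM$. Applying \eqref{eq:tail} to the normalized nonzero rows of $\A$ gives $\EE_\bc x_i^2\lesssim\alpha_n(1+\beta)^2$ for every $i$. The argument of Lemma~\ref{lem:four}, with $\ell_2$ norms and $f(t)=t$, gives
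\[
(1-\rho)\,\EE_\bc\|\bx\|^2\le\EE_\bc\big[\bx^\top\A(\bsig-\bb)\big]=\sum_{i,j}A_{ij}^2\,\EE_\bc V_i\le n\alpha_n.
\]
Multiplying these two bounds, we find a constant $C=C(\rho)$ such that
\[
M\le C\sqrt n\,\alpha_n(1+\beta)\le C\sqrt n\,\alpha_n(1+KM).
\]
If $CK\sqrt n\,\alpha_n\le1/2$, then $M\le2C\sqrt n\,\alpha_n$, as required. Otherwise both theorems are trivial, because $d_{KS}\le1$.
\end{proof}

\begin{remark}[Explicit centering]
The remaining general result of \cite{LDM}, their Theorem 2.5, follows from Theorem~\ref{thm:main} by their deterministic computation, which we recall. Assume the hypotheses of Theorem~\ref{thm:main}. Taylor's theorem gives $\bu=\Psi'(\bc)+\D_0\A\bu+\mathbf e$ with $|e_i|\le s_i^2$, and hence
\[
(1-\lambda_n\upsilon_n)\bq^\top\bu-\bq^\top\Psi'(\bc)=(\bg+\upsilon_n\beps)^\top\bu+\bq^\top\mathbf e.
\]
As in \eqref{eq:s}, $\|\bu-\Psi'(\bc)\|\le K\sqrt{R_{2n}}$ and $|\bq^\top\mathbf e|\le\|\bs\|_4^2\le K^2\sqrt{R_{3n}}$. Therefore
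\[
\Big|\bq^\top\bu-\frac{\bq^\top\Psi'(\bc)}{1-\lambda_n\upsilon_n}\Big|\lesssim|\bg^\top\Psi'(\bc)|+|\beps^\top\Psi'(\bc)|+\big(\sqrt{R_{1n}}+\|\beps\|\big)\sqrt{R_{2n}}+\sqrt{R_{3n}},
\]
where $|\bg^\top\Psi'(\bc)|$ is their $R_{4n}$. The density of $W_n$ is at most $(\pi\kappa)^{-1/2}$. So centering at $\bq^\top\Psi'(\bc)/(1-\lambda_n\upsilon_n)$ instead of $\bq^\top\bu$ adds at most a constant multiple of this bound to the error in Theorem~\ref{thm:main}.
\end{remark}

\end{document}
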